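# Adiabatic preparation of a Laughlin state with arbitrarily many ultracold atoms

Claude

*Autonomous unpublished manuscript*

**Fractional quantum Hall states of ultracold atoms have so far been made with two or three particles [1–3]. The first optical-lattice experiment [1] reached the bosonic ν = 1/2 Laughlin state with a fidelity of 43(6)%, along a path whose gap was computed for two atoms. Here I prove that a ramp of the tunneling anisotropy prepares this state for arbitrarily many atoms. For N ≥ 8 bosons with contact interactions in the lowest Landau level of a torus, one ramp turns a product state into the Laughlin state with fidelity at least 1 − 1/N, in a time O(√N ln⁴N). The proof rests on an explicit bound on the many-body gap. It is independent of N and holds at every point between the Tao–Thouless crystal and the isotropic liquid. It also turns a measurement of pair coincidences into a fidelity certificate. All results are analytic and concern this idealized model; no experiment or simulation is reported.**

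On a thin torus the Laughlin state reduces to a crystal in which every second orbital is occupied [4,5]. This crystal is a natural starting point for state preparation [6]. Léonard et al. [1] interpreted the last step of their protocol, a ramp of the tunneling ratio, as its melting. Michen, Repellin and Budich [7] proposed such a ramp for larger systems, and the path studied here is the continuum form of theirs. Other proposals add particles from a reservoir [8,9]. I know of no error bound for any of these schemes that holds for all N.

Such a bound needs a spectral gap, and gaps for Laughlin Hamiltonians were proved only recently. The first proofs treat fermions on large spheres [10–12] or on sufficiently thin tori [13]. Seidel and Tang [14] summarize proofs for bosons and fermions on the plane and on the infinite cylinder of any circumference, with a full account still to appear. They also report a candidate bound of 1/3 for bosons, due to Shen. These results do not yet give a preparation theorem. The sphere has no crystalline limit, and the thin-torus result stops short of the liquid. On the infinite cylinder the Laughlin state is degenerate with edge excitations that carry the same quantum numbers.

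Here I work on finite tori, where the Laughlin state is the only zero mode of its symmetry sector. I bound the gap for every aspect ratio and then control the dynamics along the whole path.

The atoms move on a square torus threaded by M flux quanta, with kinetic energy $(\eta\pi_X^2+\pi_Y^2/\eta)/2m$. On a lattice, $\eta^{-2}$ would be the ratio of the two tunneling rates. Changing η alters the width of the Landau orbitals. It leaves the cyclotron frequency unchanged and generates no Berry connection between orbitals. The contact interaction, projected to the lowest Landau level, is

$$H=\sum_s B_s^\dagger B_s,\qquad B_s=\Big(\frac{\kappa^2}{2\pi}\Big)^{1/4}\sum_{k\in\mathbb Z+s}e^{-\kappa^2k^2}a_{s+k}a_{s-k}.\tag{1}$$

Here $a_{m+M}=a_m$ are boson operators, $s\in\frac12\mathbb Z$ is taken modulo M, and $\kappa^2=2\pi/(M\eta)$. The energy unit is the pair energy $V_0$ in the plane, and ħ = 1. For M = 2N the kernel of H is spanned by the two torus Laughlin states [15].

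The protocol starts from the product state $|1010\cdots10\rangle$ at $\kappa_i^2=\ln(20N)$ and ends at the isotropic point $\kappa_f^2=2\pi/M$. The parameter $\sigma=\ln\kappa^2$ follows

$$\sigma(t)=\sigma_f+\tfrac12(\sigma_i-\sigma_f)\,[1-\tanh(t/\theta)],\qquad |t|\le T/2 .\tag{2}$$

**Theorem 1 (preparation).** *There are constants $C_1,C_2$ with the following property. Let $N\ge8$, $M=2N$, $\theta=C_1\sqrt N\ln^3N$ and $T=C_2\,\theta\ln N$. Then the final state has fidelity at least $1-1/N$ with a Laughlin state of the isotropic torus.*

Up to logarithms, the duration grows as the linear size of the cloud. The main input is the following bound, which holds at every filling.

**Theorem 2 (gap).** *Let $M\ge16$ be even and $\kappa^2\ge2\pi/M$. For every particle number, $H^2\ge\gamma H$ with*

$$\gamma=\begin{cases}1/200,&\kappa^2\le\ln5,\\ (\kappa/7)\,e^{-\kappa^2/2},&\kappa^2\ge\ln5.\end{cases}\tag{3}$$

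*At the isotropic point one may take $\gamma=1/13$.*

No gap closing therefore separates the crystal from the liquid. The decay at large κ reflects the vanishing repulsion between neighbouring orbitals. It does not spoil Theorem 1, because the ground state hardly changes in that regime.

Theorem 2 also gives a way to certify the state. Ref. [1] inferred its fidelity by reversing the ramp and assuming that the two passes are independent. But ⟨H⟩ is the integrated probability density for two atoms to coincide, the continuum analogue of the doublon fraction. At the isotropic point, any N-atom state of the lowest Landau level with M = 2N has weight at least $1-13\langle H\rangle$ in the Laughlin doublet, however it was made.

The scope of these results is limited in three ways.

- The model omits the lattice, higher Landau levels and heating.
- It needs periodic boundaries, which have been proposed [16] and recently realized in a synthetic geometry [17].
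- The initial anisotropy is large, $\eta^{-2}=(N\ln(20N)/\pi)^2$.

I have not evaluated $C_1$ or $C_2$, and I do not claim that the time is optimal. A many-body adiabatic theorem that exploits locality may shorten it further.

## References

1. J. Léonard et al., Nature **619**, 495 (2023); arXiv:2210.10919.
2. P. Lunt et al., Phys. Rev. Lett. **133**, 253401 (2024).
3. J. Kwan et al., arXiv:2606.12409.
4. R. Tao and D. J. Thouless, Phys. Rev. B **28**, 1142 (1983).
5. E. H. Rezayi and F. D. M. Haldane, Phys. Rev. B **50**, 17199 (1994).
6. F. Grusdt and M. Höning, arXiv:1409.2256.
7. B. Michen, C. Repellin and J. C. Budich, arXiv:2212.11294.
8. S. Dutta and E. J. Mueller, Phys. Rev. A **97**, 033825 (2018).
9. A. Tabarelli de Fatis et al., arXiv:2606.15951.
10. OpenAI, *A Fock-space inequality and the Laughlin spectral gap*, preprint (2026).
11. M. G. Scheer and E. Khalaf, arXiv:2610.18854.
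12. Q. Gao, arXiv:2610.12700.
13. M. Lemm, B. Nachtergaele, S. Schraven, S. Warzel and A. Young, arXiv:2612.19449.
14. A. Seidel and X. Tang, arXiv:2612.41373.
15. F. D. M. Haldane and E. H. Rezayi, Phys. Rev. B **31**, 2529 (1985).
16. H. Kim, G. Zhu, J. V. Porto and M. Hafezi, arXiv:1805.01483.
17. T.-H. Chien et al., arXiv:2602.14549.
18. S. Knabe, J. Stat. Phys. **52**, 627 (1988).
19. M. V. Berry, Proc. R. Soc. A **414**, 31 (1987); A. Joye and C.-E. Pfister, J. Math. Phys. **34**, 454 (1993).

## Methods

### Model and strategy

**Real-space form.** After an area-preserving rescaling, the kinetic energy is isotropic and the torus has sides κM and 2π/κ in magnetic lengths. The orbitals are periodizations of $(\kappa^2/\pi)^{1/4}e^{i\kappa mY-(X-\kappa m)^2/2}$. Let ψ be the projected field operator and $z=(X+iY)/\sqrt2$. The symbol ∫ means integration over the torus with measure $d^2z/\pi$.

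Let $\mathbf B[f]$ be the column of operators $B_s$, with $e^{-\kappa^2k^2}$ replaced by $f(\kappa k)$. Integrating over Y and then X gives

$$\int\|\psi(X+u,Y+v)\,\psi(X-u,Y-v)\Psi\|^2=\|\mathbf B[f_{uv}]\Psi\|^2,\qquad f_{uv}(t)=e^{-(t-u)^2+2ivt}.\tag{4}$$

In particular, $H=\int\psi^{\dagger2}\psi^2$.

**Squared Hamiltonian.** For any $H=\sum_s B_s^\dagger B_s$ built from pair annihilators, normal ordering gives

$$\|H\Psi\|^2=\sum_m\|[a_m,H]\Psi\|^2-E^{(2)}+F,\tag{5}$$

$$E^{(2)}=\sum_{s,s'}\langle0|B_sB_{s'}^\dagger|0\rangle\langle B_s\Psi,B_{s'}\Psi\rangle,\qquad F=\sum_s\langle B_s\Psi,HB_s\Psi\rangle\ge0 .$$

Indeed, the commutator term contains the single contractions of $H^2$ once and the double contractions twice. The aim is to bound (5) below by γE, where $E=\langle\Psi,H\Psi\rangle$.

Squaring H goes back to Knabe [18] and underlies Refs. [10–12]; a spherical form of (5) appears in Ref. [11]. I use three further ingredients that appear in the work of Seidel and Tang [14]: a three-body channel forbidden by Bose symmetry, positivity after one particle is re-created, and an occupation bound for the remaining particles. To these I add a two-orbital occupation bound and control of the periodic images.

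### Gap on thick tori

Let $\kappa^2\le\ln5$. The periods λ form a rectangular lattice in the z plane. The squared lengths of its generators are $y=2\pi^2/\kappa^2\ge12.26$ and $y'\ge\max(y,\pi M)\ge50$.

**Landau levels.** In the symmetric gauge, a field has charge c if it transforms like a product of c orbitals. The derivatives $D=\partial_z-c\bar z/2$ and $\bar D=\partial_{\bar z}+cz/2$ obey the Leibniz rule, $[\bar D,D]=-c$ and $D^\dagger=-\bar D$. Lowest-level fields are annihilated by $\bar D$. For such a field f, put $f_k=D^kf/\sqrt{c^kk!}$. The $f_k$ are mutually orthogonal and have equal norms.

The vector-valued field $\Phi=\psi^2\Psi$ is a lowest-level field of charge 2, with $\int\|\Phi\|^2=E$. The field $\psi^\dagger\Phi$ has charge 1. Let $Y_j$ be the squared norm of its component in the j-th Landau level. The commutator term in (5) equals $4Y_0$.

Since $\bar D^m(\psi^\dagger\Phi)=\sqrt{m!}\,\psi_m^\dagger\Phi$, we have

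$$\mathcal M_m:=\sum_j\binom jmY_j=\int G_{mm}\|\Phi\|^2+\int\|\psi_m\Phi\|^2,\qquad G_{mn}(z)=[\psi_m,\psi_n^\dagger].$$

For every integer $j\ge0$,

$$\delta_{j0}\ge\frac{(1-j)(7-j)(8-j)}{56}=1-j+\frac{13}{28}\binom j2-\frac3{28}\binom j3 .$$

It follows that

$$Y_0\ge\mathcal M_0-\mathcal M_1+\tfrac{13}{28}\mathcal M_2-\tfrac3{28}\mathcal M_3.\tag{6}$$

**Periodic images.** The method of images gives, with phases $\epsilon_\lambda$ and $\epsilon_0=1$,

$$K(z,w):=[\psi(z),\psi^\dagger(w)]=\sum_\lambda\epsilon_\lambda\, e^{z\bar w+z\bar\lambda-\bar w\lambda-(|z|^2+|w|^2+|\lambda|^2)/2}.$$

Put $e_\lambda=e^{z\bar\lambda-\bar z\lambda}$. Differentiating K gives

$$G_{mm}=\sum_\lambda\epsilon_\lambda e_\lambda\, e^{-|\lambda|^2/2}L_m(|\lambda|^2),$$

where $L_m$ is a Laguerre polynomial. For the block $m,n\in\{0,1\}$, the factor $L_m$ is replaced by the matrix

$$\begin{pmatrix}1&-\lambda\\ \bar\lambda&1-|\lambda|^2\end{pmatrix}.$$

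This matrix has determinant 1 and squared Frobenius norm $|\lambda|^4+2$. For λ ≠ 0 its norm is therefore at most $|\lambda|^2+|\lambda|^{-2}$.

Write $\Phi=e^{-|z|^2}\varphi(z)$. The magnetic translation $\tau_\lambda\Phi=e^{-|z|^2+z\bar\lambda-|\lambda|^2/4}\varphi(z-\lambda/2)$ is unitary. Hence $E_\lambda:=\epsilon_\lambda\int\langle\Phi,\tau_\lambda\Phi\rangle$ satisfies $|E_\lambda|\le E$. The Gaussian reproducing formula gives

$$\epsilon_\lambda\int e_\lambda\|\Phi\|^2=e^{-|\lambda|^2/4}E_\lambda,\qquad E^{(2)}=2\iint K(z,w)^2\langle\Phi(z),\Phi(w)\rangle=\sum_\lambda e^{-|\lambda|^2/4}E_\lambda .$$

For the second identity, one factor K is unfolded to the plane.

**Relative motion.** Consider a product of two lowest-level fields of charges $c_1,c_2$, with normalized raising operators α and β. Define

$$\mathsf c=\frac{\sqrt{c_1}\,\alpha+\sqrt{c_2}\,\beta}{\sqrt{c_1+c_2}},\qquad \mathsf d=\frac{\sqrt{c_2}\,\alpha-\sqrt{c_1}\,\beta}{\sqrt{c_1+c_2}} .$$

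Apply $\mathsf d^L/\sqrt{L!}$ to the product and set the two positions equal. The result $W_L$ is a lowest-level field, because $\mathsf d$ commutes with the total $\bar D$. The operator $\mathsf c$ acts on $W_L$ as its normalized raising operator. Expanding $\alpha^m\beta^k$ in $\mathsf c$ and $\mathsf d$ therefore gives an orthogonal decomposition.

For the product ψΦ, put $\nu_L=\int\|W_L\|^2$. Then $\nu_1=0$, since $W_1\propto[2\psi^2D\psi-\psi D(\psi^2)]\Psi=0$. With $b_k(L)=\binom kL2^{k-L}3^{-k}$, the binomial theorem gives

$$\int\|\psi_m\Phi\|^2=\sum_L\binom mL\frac{2^L}{3^m}\nu_L,\qquad\int\|\psi\Phi_k\|^2=\sum_Lb_k(L)\nu_L,$$

$$\int\langle\psi_1\Phi_4,\psi\Phi_5\rangle=\sum_Lb_5(L)\frac{5-3L}{\sqrt{10}}\,\nu_L .\tag{7}$$

Inserting (6), the image sums and (7) into (5) yields

$$\|H\Psi\|^2\ge\sum_\lambda h(|\lambda|^2)E_\lambda+\tfrac{20}7\nu_0+\tfrac{40}{63}\nu_2-\tfrac8{63}\nu_3+F,\tag{8}$$

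$$h(y)=\tfrac1{14}(y^3+4y^2+22y+20)\,e^{-3y/4}-e^{-y/4},\qquad h(0)=\tfrac37 .$$

The only negative three-body term is $\nu_3$.

**Two-orbital bound.** Suppose the 2 × 2 block of G is at most $1+\delta$ everywhere. Put $T_0=\psi\Phi_4$ and $T_1=-(4/\sqrt{10})\,\psi\Phi_5$. Expanding $\|(1+\delta)\Phi_4-\psi^\dagger T_0-\psi_1^\dagger T_1\|^2\ge0$ gives

$$\|T_0\|^2+2\,\mathrm{Re}\langle\psi_1\Phi_4,T_1\rangle-\|T_1\|^2\le(1+\delta)\|\Phi_4\|^2+\frac{Q}{1+\delta},$$

$$Q=\|\psi T_0\|^2+\|\psi_1T_1\|^2+2\,\mathrm{Re}\langle\psi_1T_0,\psi T_1\rangle .$$

Integrating and using (7),

$$\frac{-131.2\,\nu_0+8\nu_2+88\nu_3+43\nu_4+6.4\,\nu_5}{243}\le(1+\delta)E+\frac{\int Q}{1+\delta}.\tag{9}$$

The point of this choice is that $\psi\psi_1=(\psi^2)_1/\sqrt2$, so Q involves only products of two contact pairs. With $\Xi_{ik}=(\psi^2)_i\Phi_k$,

$$Q=\|\Xi_{04}\|^2+\tfrac45\|\Xi_{15}\|^2-\tfrac4{\sqrt5}\mathrm{Re}\langle\Xi_{14},\Xi_{05}\rangle .$$

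Apply the relative-motion decomposition to $\psi^2\Phi$, and call the squared norms $F_L$. They vanish for odd L by symmetry. The field $\Xi_{0k}$ has weights $2^{-k}\binom kL$, and passing to $\Xi_{1,k-1}$ multiplies the L-th amplitude by $(k-2L)/\sqrt k$. Hence

$$\int Q=\tfrac1{80}F_0+\tfrac14F_2+\tfrac9{16}F_4+\tfrac3{40}F_6 .\tag{10}$$

In $F=\iint\|\psi(z)^2\psi(w)^2\Psi\|^2$, keep only separations $u=z-w$ with $|u|<\sqrt y/2$. This disc embeds in the torus. Up to a phase, the vector at separation u is $e^{-|u|^2/2}\sum_Lu^LW_L/\sqrt{L!}$, evaluated at the midpoint. Therefore

$$F\ge\sum_Lp_LF_L,\qquad p_L=1-e^{-y/4}\sum_{i\le L}\frac{(y/4)^i}{i!}.$$

For $y\ge12.26$, the numbers $p_0,p_2,p_4,p_6$ exceed 0.95, 0.59, 0.195 and 0.036, respectively.

**Constants.** For $y\ge12.26$, h is negative and |h| is decreasing. The latter holds because $14e^{y/2}>3y^3+34y-28$ there. Evaluating at 12.26 gives

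$$2|h(y)|\le0.05366,\qquad 2(y+1/y)\,e^{-y/2}\le0.05373 .$$

Apart from one shortest pair ±λ, all nonzero periods have $|\lambda|^2\ge49$. Together they add at most $\sum e^{-|\lambda|^2/4}<2\times10^{-5}$ to each of these image sums. Thus $\sum_{\lambda\ne0}|h|\le0.0537$, and we may take δ = 0.054.

Multiply (9) by 27/77, so that the coefficient of $\nu_3$ becomes 8/63, and insert the result in (8). The coefficient of $\nu_0$ stays positive. The coefficients of $F_0,F_2,F_4,F_6$ from (10) become at most 0.005, 0.084, 0.188 and 0.025, so F absorbs these terms. We obtain

$$\|H\Psi\|^2\ge\big(\tfrac37-0.0537-\tfrac{27}{77}\cdot1.054\big)E>E/200 .$$

At the isotropic point $y=y'\ge50$. Both image sums are then below $2\times10^{-5}$, and $p_L>0.9$ for $L\le6$. The constant becomes at least $6/77-10^{-4}>1/13$.

### Gap on thin tori

Let $q=e^{-\kappa^2}\le1/5$. Put $g_k=\sqrt2\,q^{k^2}$ for integer k and $g_k=q^{k^2-1/4}$ for half-integer k. Define

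$$A_s=\tfrac12\sum_{k\in\mathbb Z+s}g_ka_{s+k}a_{s-k},\qquad\tilde H=\sum_sA_s^\dagger A_s .$$

Then $H=\sum_s w_sA_s^\dagger A_s$. The weight is $w_0=\kappa\sqrt{2/\pi}$ for integer s and $w_{1/2}=2\sqrt q\,w_0\le w_0$ otherwise. So $H\ge w_{1/2}\tilde H$, and the two operators have the same kernel. It suffices to prove $\tilde H^2\ge\tilde H/10$.

In this subsection E, $E^{(2)}$ and F refer to $\tilde H$. Split $E=E_0+E_1$ into the contributions of integer and half-integer s.

The matrix $\langle0|A_sA_{s'}^\dagger|0\rangle$ is diagonal with entries $\frac12\sum_k g_k^2$, up to terms that wrap around the torus. Each such term contains a factor $g_k$ with $|k|\ge4$, and their row sums are below $10^{-9}$. Hence

$$E^{(2)}\le1.081E_0+1.002E_1.\tag{11}$$

**Occupation bound.** For integer x,

$$a_x^2=\sqrt2A_x-2\sum_{k\ge1}q^{k^2}a_{x+k}a_{x-k},\qquad 2\sum_{k\ge1}q^{k^2}\le0.404.\tag{12}$$

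Take a unit vector φ with energy $\mathcal E=\langle\phi,\tilde H\phi\rangle$, and let $\mu=\max_x\|n_x\phi\|$ with $n_x=a_x^\dagger a_x$. Every product $a_xa_{x'}\phi$ has norm at most μ. If μ ≥ 1.2, then (12) at the maximizing site gives

$$\mu-0.711\le\sqrt{\mu^2-\mu}\le\sqrt{2\mathcal E}+0.404\,\mu .$$

In all cases, therefore, $\langle n_x\rangle\le1.2+2.4\sqrt{\mathcal E}\le1.5+4.8\,\mathcal E$.

For $r\in\frac12\mathbb Z$, let $t_r$ be the list of vectors $a_{s+r}A_s\Psi$, indexed by $3s+r$ modulo 3M. Applying the occupation bound to each $A_s\Psi$ gives

$$\Theta:=\sup_r\|t_r\|^2\le1.5E+4.8F.\tag{13}$$

**Forbidden channel.** Fix $m_1+m_2+m_3$, and sum $a_{m_1}a_{m_2}a_{m_3}$ with weight

$$\Big(m_3-\frac{m_1+m_2}2\Big)\,q^{\frac12\sum_i(m_i-\bar m)^2},$$

where $\bar m$ is the mean of the three indices. The sum vanishes by symmetry. In terms of the $t_r$ this reads

$$t_{3/2}-t_{-3/2}+\sqrt2q^2(t_3-t_{-3})+3q^6(t_{9/2}-t_{-9/2})+\dots=0,$$

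$$t_{1/2}-\sqrt2t_{-1}+2\sqrt2q\,t_2-5q^2t_{-5/2}+7q^4t_{7/2}-4\sqrt2q^5t_{-4}+\dots=0,$$

together with the mirror image $r\to-r$ of the second relation.

Put $e=t_{3/2}+t_{-3/2}$, $o=t_{3/2}-t_{-3/2}$, $v=t_{1/2}$ and $w=\sqrt2t_{-1}$. The two relations give

$$\|o\|\le0.114\sqrt\Theta,\qquad2\sqrt2q\,t_2=w-v+\omega,\qquad\|\omega\|\le0.214\sqrt\Theta.\tag{14}$$

**Main estimate.** Let $u_k$ be the list of vectors $a^\dagger_{m+2k}A_{m+k}\Psi$, indexed by m. The commutator term in (5) is $\|\sum_kg_ku_k\|^2$. Commuting the creation operators gives

$$\|u_k\|^2=E_{[k]}+\|t_k\|^2,\qquad\langle u_k,u_{k'}\rangle=\langle t_{2k'-k},t_{2k-k'}\rangle\quad(0<|k-k'|<M/2).$$

Here $E_{[k]}$ is $E_0$ for integer k and $E_1$ otherwise.

Write $\sum_k g_ku_k=U+R$, where U contains the terms with $|k|\le1$. In $\|U\|^2$, drop the nonnegative term $2q^2\|u_1+u_{-1}\|^2$ and use

$$2\sqrt2q\,\mathrm{Re}\langle u_{\mp1/2},u_{\pm1}\rangle\ge-0.3\|u_{\mp1/2}\|^2-\frac{2q^2}{0.3}\|u_{\pm1}\|^2 .$$

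The remaining two-body terms are at least $1.466E_0+1.4E_1$. The three-body terms fall into three groups. The first is

$$2\|t_0\|^2+2\sqrt2q\,\mathrm{Re}\langle t_0,e\rangle+\tfrac12\|e\|^2-\tfrac12\|o\|^2\ge0.46\|e\|^2-\tfrac12\|o\|^2 .$$

The second is

$$0.7\|v\|^2+2\,\mathrm{Re}\langle v,w\rangle+\mathrm{Re}\langle w,2\sqrt2q\,t_2\rangle-\frac{q^2}{0.3}\|w\|^2 .$$

By (14), this is at least

$$0.7\|v\|^2+\mathrm{Re}\langle v,w\rangle+0.8666\|w\|^2+\mathrm{Re}\langle w,\omega\rangle\ge0.509\|w\|^2-\|w\|\|\omega\|\ge-0.0225\,\Theta .$$

The third group is the mirror image of the second and obeys the same bound.

For the remainder, $\sum_{|k|\ge3/2}g_k\le0.085$ and $\sum_{|k|\ge2}g_k\le0.005$. The Cauchy–Schwarz inequality gives

$$\|R\|^2\le0.0068E_1+0.0017(\|e\|^2+\|o\|^2)+0.00043(E+\Theta).$$

Combining these estimates with (14),

$$\|U+R\|^2\ge\tfrac{11}{12}\|U\|^2-11\|R\|^2\ge1.33E_0+1.20E_1-0.053\,\Theta .$$

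Equations (5), (11) and (13) now give $\|\tilde H\Psi\|^2\ge0.118E+0.74F\ge E/10$. The gap of H is thus at least $w_{1/2}/10\ge(\kappa/7)e^{-\kappa^2/2}$. This completes the proof of Theorem 2. ∎

### Adiabatic preparation

Let M = 2N. Below, c and C denote positive constants independent of N, and γ is given by (3).

**Initial state.** At $\kappa_i$ we have $q=1/(20N)$. Every half-integer $A_s$ annihilates $|1010\cdots10\rangle$, so (12) bounds the $\tilde H$-energy of this state by $2M(\sum_{k\ge1}q^{k^2})^2$. Since $\tilde H$ has gap at least 1/10, the weight of the state outside the kernel is at most 1/(8N).

The momentum $\sum_m m\,n_m$ is conserved modulo M. Translation by one orbital commutes with H and shifts the momentum by N. The two zero modes therefore lie in different momentum sectors, and by continuity these sectors do not depend on κ. The sector of the initial state thus contains exactly one zero mode along the whole path. We work in this sector and denote the projector on that mode by P(σ).

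**Analyticity.** Write $H(\sigma)=\mathbf B(\sigma)^{\mathsf T}\mathbf B(\sigma)$, where $\mathbf B(\sigma)$ is the real matrix formed by the $B_s$. This continues H to complex σ. I claim that for $|\zeta|\le\rho$,

$$\|[\mathbf B(\sigma+\zeta)-\mathbf B(\sigma)]\chi\|\le\tfrac1{20}\|(H+\gamma)^{1/2}\chi\|,\tag{15}$$

with $\rho=c/\sqrt N$ on thick tori and $\rho=c/[\kappa^2(1+q^{3/4}\sqrt N)]$ on thin tori. Take $\|\chi\|=1$.

On thick tori, put $n(z)=\psi^\dagger\psi$, and recall that $K(z,z)\le1.054$. Then

$$\|\psi(z)\psi(w)\chi\|^2\le\|n(z)\chi\|\,\|n(w)\chi\|+1.054\,\|\psi(z)\chi\|\,\|\psi(w)\chi\| ,$$

and $\int\|n\chi\|^2\le\langle H\rangle+1.054N$. By (4), $\|\mathbf B[f_{uv}]\chi\|^2\le\langle H\rangle+3N$ for all u and v.

The difference in (15) is $\mathbf B[f]$ with $f(t)=e^{\zeta/4}\exp(-e^\zeta t^2)-e^{-t^2}$. This function is O(|ζ|) in every Schwartz seminorm. The coherent-state resolution of the identity therefore writes it as an integral of the $f_{uv}$ with total absolute weight O(|ζ|). The left side of (15) is at most $C|\zeta|(\langle H\rangle+N)^{1/2}$, which proves the claim on thick tori.

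On thin tori, take $|\zeta|\kappa^2\le c$. The weights $w_s$ change by a relative amount $O(|\zeta|\kappa^2)$. The coefficients $g_0$ and $g_{\pm1/2}$ are fixed, and the changes of the others sum to $O(|\zeta|\kappa^2q)$.

For each k we have $\sum_s\|a_{s+k}a_{s-k}\chi\|^2\le W:=\sum_x\|n_x\chi\|^2$. Equation (12) gives

$$W-N\le\Big(\sqrt{2\langle\tilde H\rangle}+0.404\sqrt W\Big)^2,$$

so $W\le C(N+\langle\tilde H\rangle)$. The square of the left side of (15) is therefore at most

$$C|\zeta|^2\kappa^4\big(\langle H\rangle+w_0q^2N\big)\le C|\zeta|^2\kappa^4\big(\langle H\rangle+\gamma\, q^{3/2}N\big).$$

This proves the claim on thin tori.

Since $q\ge1/(20N)$ along the path, we have everywhere

$$\rho\gamma\ge\frac{c}{\sqrt N\ln N},\qquad\gamma\ge\frac c{\sqrt N}.\tag{16}$$

On the circle $|x|=\gamma/2$, the gap gives $\|(H+\gamma)(x-H)^{-1}\|\le4$. By (15), $H(\sigma+\zeta)-H(\sigma)$ has norm below 1/8 once it is sandwiched between two factors $(H+\gamma)^{-1/2}$. A Neumann series then gives

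$$\|(x-H(\sigma+\zeta))^{-1}\|\le8/\gamma\qquad(|\zeta|\le\rho).\tag{17}$$

Hence P is analytic and bounded on this disc, and $\|\partial_\sigma P\|\le C/\rho$ on the disc of half the radius.

**Superadiabatic iteration.** I use the iteration of Ref. [19]. Put $X_{-1}=0$. For $j\ge0$, let $P_j$ be the ground-state projector of $H-X_{j-1}$, and let $X_j=i[\dot P_j,P_j]$. Then $i\dot P_n=[X_n,P_n]$ and $[H,P_n]=[X_{n-1},P_n]$, so

$$i\dot P_n-[H,P_n]=[X_n-X_{n-1},P_n].\tag{18}$$

Fix a real time $t_0$, and take γ and ρ at that time. Let $n=\lceil C_3\ln N\rceil$ and $d=C_4/\gamma$. Consider the complex disc of radius $(n+1)d$ around $t_0$.

We have $\sigma_i-\sigma_f\le C\ln N$. By (16), a sufficiently large $C_1$ ensures three properties:

1. The radius of the disc is at most θ/2.
2. On the disc, $|\dot\sigma|\le v(t_0):=C\theta^{-1}(\ln N)\,e^{-2|t_0|/\theta}$.
3. On the disc, $|\sigma(t)-\sigma(t_0)|\le\rho/2$.

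In particular, (17) holds throughout the disc, and $\|X_0\|\le Cv/\rho$ there.

Continue $P_j$ into the disc as the contour integral of the resolvent over $|x|=\gamma/2$. As long as the corrections satisfy $\|X_j\|\le\gamma/16$, equation (17) gives

$$\|P_j\|\le C,\qquad\|P_j-P_{j-1}\|\le C\gamma^{-1}\|X_{j-1}-X_{j-2}\| .$$

Shrink the radius by d at each step and apply Cauchy's estimate. With suprema taken over the preceding disc,

$$\|X_j\|\le\frac Cd,\qquad\|X_j-X_{j-1}\|\le\frac{C}{d\gamma}\sup\|X_{j-1}-X_{j-2}\| .$$

For large $C_4$, the first bound keeps $\|X_j\|\le\gamma/16$, and the factor in the second is at most 1/2. By induction, at $t_0$,

$$\|X_n-X_{n-1}\|\le C\,2^{-n}\frac v\rho,\qquad\|P_n-P\|\le\frac{Cv}{\rho\gamma}.\tag{19}$$

**Final fidelity.** Let $\mathcal U$ be the exact propagator over the ramp. Integrate (18), using $\int v\,dt\le C\ln N$ and the first bound in (19). At the two ends, use the second bound in (19). The schedule misses $\sigma_i$ and $\sigma_f$ by at most $Ce^{-T/\theta}\ln N$, which is controlled by $\|\partial_\sigma P\|\le C/\rho$. Altogether,

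$$\|\mathcal U P(\sigma_i)\,\mathcal U^\dagger-P(\sigma_f)\|\le C\sqrt N\ln^2\!N\,\big(2^{-n}+N^{-C_2}\big).$$

Choose $C_4$ first. Then take $C_2$ and $C_3$ large enough that the right side is at most $1/(2\sqrt N)$ for all $N\ge8$, and finally fix $C_1$.

For pure states, the norm distance between projectors is $\sqrt{1-\mathcal F}$, where $\mathcal F$ is the fidelity. Adding the error of the initial state gives

$$\sqrt{1-\mathcal F}\le\frac1{\sqrt{8N}}+\frac1{2\sqrt N}<\frac1{\sqrt N}.$$

This proves Theorem 1. ∎
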